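\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{Thm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dvol}{\mathrm{dvol}_g}

\title{A short proof of the local index theorem\\ for chiral geometric operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Richtsfeld's local index theorem for chiral geometric
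operators, a class that contains the Rarita--Schwinger operator. The singular
terms of the heat supertrace vanish because fewer than $n$ vectors in $\R^n$ are
fixed by a reflection. The constant term is a Chern--Weil form because a
polynomial vanishing on singular matrices is divisible by the determinant. We
identify this form by Weyl's integration formula. The proof does not assume
Gilkey's theorem, the fundamental theorem of invariant theory, cobordism theory
or any index theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}

The index of an odd self-adjoint elliptic operator $D$ is the integral of the
supertrace of the heat kernel of $D^2$ \cite{McKS}. A local index theorem says
that the integrand itself has a limit as $t\searrow0$, and computes it. For the
classical complexes such theorems are due to Patodi \cite{Pa} and Gilkey
\cite{Gi73}, and Atiyah, Bott and Patodi \cite{ABP} derived them from Weyl's
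invariant theory. The later direct proofs, among them
\cite{Bi,BV,Ge,Po,Wein}, need $D^2$ to have scalar principal symbol. This
excludes the Rarita--Schwinger operator and the other higher Dirac operators.

Richtsfeld \cite{Ri} covered these by introducing chiral geometric operators.
Such an operator is built from the Levi-Civita connection and an equivariant
elliptic symbol $\sigma$ on a representation $V=V_+\oplus V_-$ whose two halves
are exchanged by reflections. Section \ref{sec:operators} recalls the
definitions. His theorem is the following.

\begin{Thm}
Let $n=2l$, let $(\sigma,\varepsilon)$ be a chiral $G_n$-symbol on $V$, and let
$(M,g)$ be a closed Riemannian $n$-manifold with a $G_n$-structure. For every
hermitian vector bundle $\xi$ with metric connection, the twisted operator
$D^\xi$ satisfies, uniformly in $x\in M$,
\[
\lim_{t\searrow0}\str e^{-t(D^\xi)^2}(x,x)\,\dvol
=(-1)^l\Big(\ch(\nabla^\xi)\cdot\frac{\ch(V_+)-\ch(V_-)}{\chi}(\nabla^g)\cdot
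\hat A(\nabla^g)^2\Big)_n .
\]
\end{Thm}

The proof in \cite{Ri}, the only one we know in this generality, follows
\cite{ABP}. It expresses the heat coefficients through covariant derivatives of
the curvature and quotes Gilkey's characterization of Pontryagin and Chern
forms. It then determines the limit from the Atiyah--Singer theorem \cite{AS}
and Thom's theorem on Pontryagin numbers, applied to the K3 surface and the
quaternionic projective spaces. We keep the classical plan, which is to show
first that the limit is a characteristic form and then to evaluate it on
examples, but we need none of these results. We quote Seeley's heat expansion,
as \cite{Ri} does, and otherwise only textbook facts on compact groups and
Chern--Weil theory.

The idea is to count vectors. A Taylor term of the metric or of the connection
is a sum of tensors made from \emph{two} vectors, and it has weight at least
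\emph{two}. After polarization, the $k$th coefficient of the supertrace is
therefore a function of at most $k$ vectors. It changes sign under reflections,
so it vanishes for $k<n$. For $k=n$ it is divisible by the determinant of the
$n$ vectors. The determinant is the wedge product of the Chern--Weil
construction, and the quotient is the invariant polynomial. To find this
polynomial we compute the index on products of complex projective spaces, where
the factor $(-1)^l\hat A^2$ comes from the density in Weyl's integration formula.

Several ingredients are borrowed. Forcing cancellations by reflections goes back
to Gilkey \cite{Gi73}, who counts indices in monomials. Lemma
\ref{lem:reflection} is an elementary piece of Weyl's theory of odd invariants
\cite{Weyl}, and Theorem \ref{thm:invariants} is a top-degree version of
Gilkey's theorem. Testing on projective spaces is the method of Hirzebruch
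\cite{Hi} and of \cite{ABP}. Lemma \ref{lem:numbers} consists of a special case
of Bott's residue formula \cite{Bo67} and the usual triangularity argument for
Chern numbers \cite[\S16]{MiSt}. Lemma \ref{lem:index} follows Bott's
treatment of homogeneous operators \cite{Bo65} (see also \cite{La}), and its
fixed point formula is a case of that of Atiyah and Bott \cite{AB}. All of these
statements are proved below. Our contribution is the proof of Theorem
\ref{thm:invariants} by counting vectors and dividing by the determinant, and
the observation that Bott's computation then suffices to finish the argument.

Section \ref{sec:invariants} contains the algebra and Section
\ref{sec:operators} the definitions. Section \ref{sec:heat} shows that the
limit exists, and Section \ref{sec:index} identifies it.

\section{Invariant theory}\label{sec:invariants}

Throughout, $n=2l$. We identify $\R^n$ with its dual and
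$\Lambda^2=\Lambda^2\R^n$ with $\mathfrak{so}(n)$. Polynomials have complex
coefficients. If $R$ is the curvature of a metric $g$ and $f$ is an
$\mathrm O(n)$-invariant polynomial or power series on $\mathfrak{so}(n)$, we
put $f(\nabla^g)=f(\frac{i}{2\pi}R)$. For a metric connection $\nabla$ with
curvature $F$ we put $\ch(\nabla)=\tr\exp(\frac{i}{2\pi}F)$.

\begin{lemma}\label{lem:reflection}
Let $T$ be a polynomial in $N$ vectors of $\R^n$ such that
$T(hw_1,\dots,hw_N)=\det(h)\,T(w_1,\dots,w_N)$ for all $h\in\mathrm O(n)$. If
$N<n$, then $T=0$. If $N=n$, then $T=\det(w_1,\dots,w_n)\,Q$ for an
$\mathrm O(n)$-invariant polynomial $Q$.
\end{lemma}

\begin{proof}
Vectors in a hyperplane are fixed by a reflection, so $T$ vanishes on them. This
settles $N<n$. If $N=n$, then $T(YZ)=0$ for all real matrices $Y,Z$ of sizes
$n\times(n-1)$ and $(n-1)\times n$, and hence for all complex ones. Thus $T$
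vanishes on all singular complex matrices, and the irreducible polynomial $\det$
divides it. The quotient is invariant because $T$ and $\det$ transform alike.
\end{proof}

By a \emph{germ} $(g,A)$ of rank $m$ we mean a Riemannian metric $g$ and a
$\mathfrak u(m)$-valued $1$-form $A$ near $0\in\R^n$, with Taylor series
\[
g=|dx|^2+g_2+g_3+\cdots,\qquad A=A_2+A_3+\cdots .
\]
Here the components of $g_d$ are homogeneous of degree $d$ in $x$, and those of
$A_d$ of degree $d-1$. We give $g_d$ and $A_d$ the \emph{weight} $d$. A germ is
\emph{normal} if the $x^i$ are normal coordinates and $A$ annihilates the radial
vector field. In that case
\begin{equation}\label{eq:normal}
g_2=-\tfrac13\sum R_{iajb}\,x^ax^b\,dx^idx^j,\qquad
A_2=\tfrac12\sum F_{ij}\,x^i\,dx^j,
\end{equation}
where $R$ and $F$ are the curvatures of $g$ and $d+A$ at $0$.

\begin{defin}\label{def:odd}
An \emph{odd invariant of weight $k$} is a function $a$ on germs of all ranks
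such that:
\begin{enumerate}
\item[(i)] in each rank, $a$ is a polynomial in the $g_d$ and $A_d$, homogeneous
of weight $k$;
\item[(ii)] $a(h^*g,h^*A)=\det(h)\,a(g,A)$ for $h\in\mathrm O(n)$;
\item[(iii)] if $A=\diag(A^1,\dots,A^m)$ in some fixed orthonormal basis of
$\C^m$, then $a(g,A)=\sum_\mu a(g,A^\mu)$.
\end{enumerate}
\end{defin}

\begin{thm}\label{thm:invariants}
Let $a$ be an odd invariant of weight $k$. If $k<n$, then $a=0$. If $k=n$, there
is an $\mathrm O(n)$-invariant polynomial $f$ on $\mathfrak{so}(n)$ such that
every normal germ satisfies
\[
a(g,A)\,dx^1\wedge\dots\wedge dx^n=\big(f(\nabla^g)\ch(d+A)\big)_n
\quad\text{at }0.
\]
\end{thm}

\begin{proof}
\emph{Counting vectors.} Split $a$ into parts that are homogeneous in each $g_d$
and each $A_d$, and polarize one of them. The result is a multilinear form that
satisfies (ii) and has $r$ arguments, of weights $d_1,\dots,d_r\ge2$ with sum
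$k$. Since symmetric tensors are spanned by powers, it is determined by its
values on arguments of the form
\[
\langle u,x\rangle^{d}\langle v,dx\rangle^2\quad\text{or}\quad
\langle u,x\rangle^{d-1}\langle v,dx\rangle\,B,
\qquad u,v\in\R^n,\ B\in\mathfrak u(m).
\]
For fixed $B$'s these values form a polynomial in $2r$ vectors. By Lemma
\ref{lem:reflection}, a nonzero part has $n\le2r\le d_1+\dots+d_r=k$. So $a=0$
if $k<n$. If $k=n$, then $r=l$ and all $d_i=2$, so $a$ is a homogeneous
polynomial of degree $l$ in $(g_2,A_2)$.

\emph{Dividing by the determinant.} Let $k=n$. Substituting \eqref{eq:normal}
turns $a$ into a polynomial of degree $l$ in an algebraic curvature tensor
$R\in\Lambda^2\otimes\Lambda^2$ and an element
$F\in\Lambda^2\otimes\mathfrak u(m)$. The algebraic curvature tensors are
spanned by the $\beta\otimes\beta$ with $\beta=u\wedge v$, because one that is
orthogonal to all of these has zero sectional curvature. Let $\tilde a_j$ be the
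polarization of the part of $a$ of degree $j$ in $R$. Put
$\beta_i=u_i\wedge v_i$ and
\[
T=\tilde a_j(\beta_1\otimes\beta_1,\dots,\beta_j\otimes\beta_j;\,
\beta_{j+1}\otimes B_{j+1},\dots,\beta_l\otimes B_l).
\]
Lemma \ref{lem:reflection} gives $T=\det(u_1,v_1,\dots,u_l,v_l)\,Q$, where $Q$
is $\mathrm O(n)$-invariant and linear in each $B_i$. Comparing degrees, we see
that $Q$ is independent of $u_i,v_i$ for $i>j$ and bilinear in $u_i,v_i$ for
$i\le j$. In the latter case it is alternating in $u_i,v_i$, since exchanging
them fixes $T$ and changes the sign of $\det$. Hence $Q$ is a multilinear form
in $\beta_1,\dots,\beta_j\in\mathfrak{so}(n)$ and $B_{j+1},\dots,B_l$. It is
symmetric in each group of arguments, since exchanging two pairs $(u_i,v_i)$
fixes $\det$. We have found that
\[
T\,dx^1\wedge\dots\wedge dx^n
=Q(\beta_1,\dots,\beta_j;B_{j+1},\dots,B_l)\;\beta_1\wedge\dots\wedge\beta_l .
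\]
The right side applies $Q$ to the second tensor factors of the arguments of
$\tilde a_j$ and wedges the first factors, which is the Chern--Weil rule. By
multilinearity, the contribution of $\tilde a_j$ to
$a\,dx^1\wedge\dots\wedge dx^n$ is $Q(R,\dots,R;F,\dots,F)$.

\emph{The twisting bundle.} Take all $B_i$ equal to one $B$, with eigenvalues
$b_\mu$. Apply (iii) in an eigenbasis of $B$. It shows that $T$, and therefore
$Q$, is the sum over $\mu$ of the same expression in rank one with $b_\mu$ in
place of $B$. Hence $Q(X,\dots,X;B,\dots,B)=f_j(X)\tr B^{l-j}$ for an invariant
polynomial $f_j$ of degree $j$ that does not depend on $m$. Consequently
$a\,dx^1\wedge\dots\wedge dx^n=\sum_jf_j(R)\wedge\tr F^{l-j}$. Rescale the $f_j$
by constants and let $f$ be their sum.
\end{proof}

\section{Geometric operators}\label{sec:operators}

\subsection{Chiral geometric operators}

Let $H_n$ be $\mathrm O(n)$ or $\mathrm{Pin}(n)$, with identity component
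$G_n=\mathrm{SO}(n)$ or $\mathrm{Spin}(n)$. A $G_n$-structure on a Riemannian
manifold amounts to an orientation or a spin structure, respectively.

\begin{defin}[\cite{Ri}]
A \emph{chiral $G_n$-symbol} on a finite-dimensional unitary representation
$(V,\rho)$ of $H_n$ consists of a linear map $\sigma\colon\R^n\to\End V$ and an
involution $\varepsilon\in\End V$. We require that $\sigma(\zeta)$ be
skew-adjoint and invertible for $\zeta\neq0$, and that for all $h\in H_n$
\begin{equation}\label{eq:chiral}
\rho(h)\sigma(\zeta)\rho(h)^{-1}=\sigma(h\zeta),\qquad
\rho(h)\varepsilon\rho(h)^{-1}=\det(h)\,\varepsilon,\qquad
\varepsilon\sigma(\zeta)=-\sigma(\zeta)\varepsilon .
\end{equation}
\end{defin}

Here $\det(h)$ refers to the action on $\R^n$, and our $\varepsilon$ is the
element written $\varepsilon(\mathbf e_1\wedge\dots\wedge\mathbf e_n)$ in
\cite{Ri}. Its eigenspaces are $V_\pm$, and $\str=\tr(\varepsilon\,\cdot\,)$.

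A $G_n$-structure on $(M,g)$ gives an associated bundle $VM$ with its
Levi-Civita connection. For a hermitian bundle $\xi$ with metric connection, the
\emph{twisted chiral geometric operator} on $VM\otimes\xi$ is
$D^\xi=\sum_j\sigma(e_j)\nabla_{e_j}$, where $(e_j)$ is a local orthonormal
frame. It is elliptic and anticommutes with $\varepsilon$. It is formally
self-adjoint because $\sigma$ is parallel and skew-adjoint.

To a germ $(g,A)$ we attach the frame $e_j=\sum_i(g^{-1/2})_{ij}\partial_i$, the
Levi-Civita connection form $\omega$ in this frame, and the operator
\begin{equation}\label{eq:local}
D_{g,A}=\sum_j\sigma(\mathbf e_j)\big(e_j+\rho_*\omega(e_j)+A(e_j)\big)
\end{equation}
on $V\otimes\C^m$-valued functions. In oriented normal coordinates at any point,
and a radially parallel unitary frame of $\xi$, the operator $D^\xi$ is
$D_{g,A}$ for a normal germ.

\subsection{The index form}

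Identify $\R^n$ with $\C^l$, and regard $\diag(z_1,\dots,z_l)$ with
$z_j\in i\R$ as an element of $\mathfrak u(l)\subset\mathfrak{so}(n)$.
Restriction to these elements identifies the $\mathrm O(n)$-invariant
polynomials on $\mathfrak{so}(n)$ with the symmetric polynomials in
$z_1^2,\dots,z_l^2$. The class $\ch(V_+)-\ch(V_-)$ corresponds to
\[
\theta(z)=\str\exp\rho_*\big(\diag(z_1,\dots,z_l)\big),
\]
the Euler class $\chi$ to $z_1\cdots z_l$, and $\hat A$ to
$\prod_j\frac{z_j/2}{\sinh(z_j/2)}$. By \eqref{eq:chiral}, $\theta$ is symmetric
and is odd in each $z_j$. Therefore
\begin{equation}\label{eq:phi}
\varphi(z)=(-1)^l\,\frac{\theta(z)}{z_1\cdots z_l}\,\hat A(z)^2
=\frac{z_1\cdots z_l\;\theta(z)}{\prod_j(1-e^{z_j})(1-e^{-z_j})}
\end{equation}
is a symmetric power series in the $z_j^2$. The right side of the Main Theorem
is by definition $\big(\varphi(\nabla^g)\ch(\nabla^\xi)\big)_n$.

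\section{The heat kernel expansion}\label{sec:heat}

We use the standard expansion in the following form.

\begin{thm}[{\cite{Se}, \cite[\S\S1.7--1.8]{Gi95}}]\label{thm:seeley}
Let $L$ be a formally self-adjoint second-order differential operator with
positive definite principal symbol, acting on a hermitian bundle over a closed
Riemannian $n$-manifold. Then
$e^{-tL}(x,x)\sim\sum_{k\ge0}\Phi_k(x)\,t^{(k-n)/2}$ uniformly as $t\searrow0$.
If $p_2+p_1+p_0$ is the symbol of $L$ in a chart and a trivialization, with
$p_d(x,\zeta)$ of degree $d$ in $\zeta$, then
\begin{gather}
b_0=(p_2-\lambda)^{-1},\qquad
b_k=-\sum_{\substack{j+d+|\alpha|=k\\ j<k,\ 0\le d\le2}}
\frac{(-i)^{|\alpha|}}{\alpha!}\,
(\partial_\zeta^\alpha b_j)\,(\partial_x^\alpha p_{2-d})\,b_0,
\label{eq:recursion}\\
\Phi_k(x)=\frac{1}{(2\pi)^n\sqrt{\det g(x)}}\int_{\R^n}\frac1{2\pi i}\oint
e^{-\lambda}\,b_k(x,\zeta,\lambda)\,d\lambda\,d\zeta ,
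\label{eq:Phi}
\end{gather}
where the contour runs clockwise around the eigenvalues of $p_2(x,\zeta)$.
\end{thm}

\begin{prop}\label{prop:limit}
For every chiral symbol there is an $\mathrm O(n)$-invariant polynomial $f$ on
$\mathfrak{so}(n)$ with the following property. Let $D$ be a graded operator on
a closed oriented Riemannian manifold that is locally isomorphic to a twisted
operator $D^\xi$ with this symbol. Then, uniformly in $x$,
\[
\lim_{t\searrow0}\str e^{-tD^2}(x,x)\,\dvol
=\big(f(\nabla^g)\ch(\nabla^\xi)\big)_n .
\]
\end{prop}

\begin{proof}
For a germ $(g,A)$, define $\Phi_k(0)$ by \eqref{eq:recursion} and
\eqref{eq:Phi} with $L=D_{g,A}^2$, and put $a_k(g,A)=\str\Phi_k(0)$. By Theorems
\ref{thm:seeley} and \ref{thm:invariants}, it suffices to show that $a_k$ is an
odd invariant of weight $k$.

(i) The Taylor coefficients of degree $d$ of $e_j$ are polynomials of weight $d$
in the germ. Those of $\omega(e_j)$ and $A(e_j)$ have weight $d+1$. So by
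\eqref{eq:local}, $\partial_x^\alpha p_{2-d}(0,\zeta)$ is a polynomial of weight
$|\alpha|+d$. No $x$-derivative falls on $b_j$ in \eqref{eq:recursion}, so we
may set $x=0$ there, and $b_0(0,\zeta,\lambda)=(-\sigma(\zeta)^2-\lambda)^{-1}$
does not depend on the germ. By induction, $b_k(0,\zeta,\lambda)$ is a
polynomial of weight $k$. Its coefficients are sums of products of $b_0$ and
polynomials in $\zeta$, so their contour integrals decay like a Gaussian in
$\zeta$. We may thus integrate coefficient by coefficient.

(ii) Let $h\in H_n$. By \eqref{eq:chiral}, the substitution
$\psi\mapsto\rho(h)^{-1}\psi(h\,\cdot\,)$ conjugates $D_{g,A}$ into
$D_{h^*g,h^*A}$. Formulas \eqref{eq:recursion} and \eqref{eq:Phi} are compatible
with orthogonal changes of $x$ and with conjugation by constant matrices. Hence
$\Phi_k(0)$ becomes $\rho(h)^{-1}\Phi_k(0)\rho(h)$, and by \eqref{eq:chiral} its
supertrace is multiplied by $\det(h)$.

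(iii) If $A$ is diagonal, then $D_{g,A}=\bigoplus_\mu D_{g,A^\mu}$.
\end{proof}

Since $\varepsilon$ exchanges the eigenspaces of $D$ with opposite eigenvalues,
the number $\ind D=\str(\mathrm{id}_{\ker D})$ equals
$\int_M\str e^{-tD^2}(x,x)\,\dvol$ for every $t>0$. Therefore
\begin{equation}\label{eq:mks}
\ind D=\int_Mf(\nabla^g)\ch(\nabla^\xi).
\end{equation}

\section{The local index theorem}\label{sec:index}

It remains to show that $f$ and $\varphi$ agree in degrees at most $l$. For a
partition $\kappa=(k_1,\dots,k_r)$ of $l$, let
\[
M_\kappa=\C P^{k_1}\times\dots\times\C P^{k_r}=G/K,\qquad
G=\prod_\nu\mathrm U(k_\nu+1),\quad
K=\prod_\nu\big(\mathrm U(1)\times\mathrm U(k_\nu)\big),
\]
with the product of the Fubini--Study metrics. The diagonal torus
$\mathbb T\subset K$ consists of the elements $\gamma_y=\diag(e^{-y_{\nu i}})$,
where $1\le\nu\le r$, $0\le i\le k_\nu$ and $y_{\nu i}\in i\R$. Its fixed points
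are indexed by the tuples $I=(i_1,\dots,i_r)$ with $0\le i_\nu\le k_\nu$, or
equivalently by the cosets $W_G/W_K$ of the Weyl groups. Its weights on the
tangent space at $I$ are
\[
z^I=(z^I_1,\dots,z^I_l)=(y_{\nu i_\nu}-y_{\nu j})_{\nu,\ j\ne i_\nu}.
\]

Let $q$ be a symmetric power series in $z_1,\dots,z_l$, with part $q_l$ of
degree $l$. We write $q[M_\kappa]$ for the Chern number obtained by evaluating
$q_l$ on the Chern roots of $TM_\kappa$. By the Euler sequence, the power sum
$s_d=\sum_jz_j^d$ evaluates to $\sum_\nu(k_\nu+1)\eta_\nu^d$, where the
$\eta_\nu$ are the hyperplane classes.

\begin{lemma}\label{lem:numbers}
\emph{(a)} For generic $y$ we have
$q[M_\kappa]=\sum_Iq_l(z^I)/(z^I_1\cdots z^I_l)$.

\emph{(b)} If $q[M_\kappa]=0$ for all partitions $\kappa$ of $l$, then $q_l=0$.
\end{lemma}

\begin{proof}
Write $q_l=\sum_\lambda c_\lambda s_\lambda$, where $\lambda$ runs over the
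partitions of $l$ and $s_\lambda=\prod_is_{\lambda_i}$.

(a) Replace each $s_d$ by $\sum_{\nu,j}(\eta_\nu-y_{\nu j})^d$. This gives a
homogeneous polynomial $\tilde q(\eta,y)$ of degree $l$. Setting
$\eta_\nu=y_{\nu i_\nu}$ in it yields $q_l(z^I)$, while $q[M_\kappa]$ is its
coefficient of $\eta_1^{k_1}\cdots\eta_r^{k_r}$. Every other monomial of degree
$l$ has degree less than $k_\nu$ in some $\eta_\nu$. The claim now follows by
applying to each factor the Lagrange identity
\[
\sum_{i=0}^k\frac{y_i^{\,b}}{\prod_{j\ne i}(y_i-y_j)}=
\begin{cases}0&\text{if }0\le b<k,\\ 1&\text{if }b=k.\end{cases}
\]

(b) The number $s_\lambda[M_\kappa]$ is zero unless $\lambda$ refines $\kappa$,
and $s_\kappa[M_\kappa]>0$. If $q_l\neq0$, choose $\kappa$ with the largest
number of parts such that $c_\kappa\ne0$. Then
$q[M_\kappa]=c_\kappa s_\kappa[M_\kappa]\neq0$.
\end{proof}

The manifold $M_\kappa$ need not be spin, which we remedy by the usual
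$\mathrm{Spin}^c$ twist. Regard $V$ as a representation of $\mathrm{Pin}(n)$.
The eigenspaces of the central element $-1$ are preserved by $\rho$, $\sigma$
and $\varepsilon$, and both sides of the Main Theorem are additive in $V$. So we
may assume that $\rho(-1)=e^{2\pi ic}$ with $c=1$ or $c=\frac12$.

The representation $X\mapsto\rho_*(X)+c\tr_\C X$ of $\mathfrak u(l)$ on $V$ then
integrates to a representation $V_c$ of $\mathrm U(l)$. Indeed, the loop
$\diag(e^{it},1,\dots,1)$ generates $\pi_1\mathrm U(l)$, its lift to
$\mathrm{Spin}(n)$ ends at $-1$, and $\rho(-1)e^{2\pi ic}=1$. The unitary frame
bundle of the K\"ahler manifold $M_\kappa$ gives an associated bundle
$E=G\times_KV_c$, with the $G$-invariant operator
$D_\kappa=\sum_j\sigma(e_j)\nabla_{e_j}$. Locally $D_\kappa$ is $D^\xi$ for the
line bundle $\xi=(\det_\C TM_\kappa)^c$. Hence \eqref{eq:mks} gives
\begin{equation}\label{eq:analytic}
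\ind D_\kappa=(f\,e^{cs_1})[M_\kappa].
\end{equation}

We now compute this index a second time. Recall Weyl's integration formula
\cite[Chapter IV]{BtD}: for a continuous class function $\psi$ on a compact
connected group $G$ with maximal torus $\mathbb T$, and normalized Haar
measures,
\[
\int_G\psi=\frac1{|W_G|}\int_{\mathbb T}\psi\,\Delta_G,\qquad
\Delta_G=\prod_{\text{roots }\alpha}(1-e^\alpha).
\]

\begin{lemma}\label{lem:index}
$\ind D_\kappa=(\varphi\,e^{cs_1})[M_\kappa]$.
\end{lemma}

\begin{proof}
Put $J(\gamma)=\str(\gamma|_{\ker D_\kappa})$ for $\gamma\in G$, and
$w(\gamma)=\str(\gamma|_{V_c})$ for $\gamma\in K$. Let $\pi$ be an irreducible
representation of $G$. By Frobenius reciprocity
\cite[Chapter III]{BtD}, the graded space
$\Hom_G(\pi,C^\infty(E))\cong\Hom_K(\pi,V_c)$ is finite-dimensional. The
operator $D_\kappa$ acts on it as an odd self-adjoint map, so $\varepsilon$ has
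the same trace on this space as on the kernel of that map. In terms of
characters,
\[
\int_GJ\,\psi=\int_Kw\,\psi
\]
for $\psi=\overline{\tr\pi}$. By the Peter--Weyl theorem this holds for every
continuous class function $\psi$ on $G$. Apply Weyl's formula to both sides and
average the right integrand over $W_G$. Since $\psi|_{\mathbb T}$ is an
arbitrary continuous $W_G$-invariant function, we obtain
$J\Delta_G=\sum_{u\in W_G/W_K}u\cdot(w\Delta_K)$ on $\mathbb T$.

The roots of $G$ that are not roots of $K$ are the tangent weights at the base
point and their negatives. Also, $w=\theta e^{cs_1}$ evaluated on those weights.
Dividing by $\Delta_G$ and using \eqref{eq:phi}, we find for generic $y$
\[
J(\gamma_y)=\sum_I\frac{(\theta e^{cs_1})(z^I)}
{\prod_j(1-e^{z^I_j})(1-e^{-z^I_j})}
=\sum_I\frac{(\varphi e^{cs_1})(z^I)}{z^I_1\cdots z^I_l}.
\]
Replace $y$ by $ty$ and compare the constant terms of the Laurent series in $t$.
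On the left we get $J(1)=\ind D_\kappa$. On the right we get
$(\varphi e^{cs_1})[M_\kappa]$, by Lemma \ref{lem:numbers}(a).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By \eqref{eq:analytic}, Lemma \ref{lem:index} and Lemma \ref{lem:numbers}(b),
the part of degree $l$ of $(f-\varphi)e^{cs_1}$ vanishes:
\[
\sum_{j=0}^l(f-\varphi)_j\,\frac{(cs_1)^{l-j}}{(l-j)!}=0 .
\]
Each $(f-\varphi)_j$ is a symmetric polynomial in $z_1^2,\dots,z_l^2$, of degree
$j\le l$ in $z$. It is therefore a polynomial in the $s_d$ with $d\le l$ even.
Since $s_1,\dots,s_l$ are algebraically independent and $c\ne0$, it follows that
$(f-\varphi)_j=0$ for all $j\le l$. Higher degrees do not contribute to an
$n$-form, so we may replace $f$ by $\varphi$ in Proposition \ref{prop:limit}.
\end{proof}

Integrating over $M$, we recover the Atiyah--Singer formula for all twisted
chiral geometric operators. For the Dirac operator on the spinor module
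$\Sigma$, with $\varepsilon=i^l\mathbf e_1\cdots\mathbf e_n$, we have
$\theta_\Sigma=\prod_j(e^{-z_j/2}-e^{z_j/2})$ and so $\varphi=\hat A$. For the
Rarita--Schwinger operator we have
$\Sigma_\pm\otimes\C^n\cong V_\pm\oplus\Sigma_\mp$, so
$\theta=\theta_\Sigma\cdot(\ch(\C^n)+1)$. This gives the motivating case of
\cite{Ri}.

\begin{cor}
On a closed Riemannian spin manifold of even dimension $n\ge4$, the twisted
Rarita--Schwinger operator $Q^\xi$ satisfies
\[
\lim_{t\searrow0}\str e^{-t(Q^\xi)^2}(x,x)\,\dvol
=\Big(\ch(\nabla^\xi)\big(\ch(T_\C)(\nabla^g)+1\big)\hat A(\nabla^g)\Big)_n .
\]
\end{cor}

\end{document}
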